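\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode,float}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\E}{\mathbb{E}}
\let\Pr\relax
\DeclareMathOperator*{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\msf}{\mathbf{MSF}}
\newcommand{\ur}{\mathbf{UR}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\enc}{\mathsf{ENC}}
\newcommand{\dec}{\mathsf{DEC}}
\newcommand{\find}{\mathsf{Find}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\title{Optimal space bounds for minimum spanning forests in dynamic streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the streaming problem $\msf_\eps$, edges with weights in $\{1,\ldots,W\}$ are inserted into and deleted from an $n$-vertex graph. After one pass, the algorithm must output a spanning forest of weight at most $1+\eps$ times the minimum. We prove that for $\frac1{nW}\le\eps\le1$ and failure probability $1/\mathrm{poly}(n)\le\delta\le1/3$, the optimal space is
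$$\Theta\Big(n\log^2n\cdot\Big(\log n+\Lambda+\eps^{-1}\log(1/\delta)\log^+(W/n)\Big)\Big)$$
bits, provided the inner sum is at most $n^{.99}$. Here $\Lambda=\min\{W,1/\eps\}\cdot(1+|\log(\eps W)|)$.

As a corollary, for $W=n^2$ the $O(\eps^{-1}n\log^4n)$-bit algorithm of Ahn, Guha and McGregor \cite{AGM12} is optimal when $\delta=1/n$, whereas for constant $\delta$ the answer is $\Theta(\eps^{-1}n\log^3n)$. For constant $\eps$ and $W\le n$, an approximate minimum spanning forest costs no more than an arbitrary spanning forest, even with high probability. We also show that for constant $\delta$, a $\mathrm{poly}(n)$-approximation needs asymptotically as much space as a $2$-approximation.

Our lower bounds use a low-memory algorithm to compress a random weighted graph. The decoder queries the algorithm adaptively and masks its past answers with random noise, following Nelson, Pachocki and Wang \cite{NPW17}. Their method needs a small failure probability. We combine it with a martingale argument, so that it also applies to algorithms that fail with constant probability but otherwise err at only a small fraction of the vertices.
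\end{abstract}

\section{Introduction}\label{sec:intro}
In a dynamic graph stream, a simple graph on vertex set $[n]$ starts out empty and changes by edge insertions and deletions. Each edge has a weight in $[W]$, which is stated both when it is inserted and when it is deleted. In $\msf_\eps$ we must output a spanning forest of the final graph of weight at most $(1+\eps)\opt$, where $\opt$ is the minimum weight. Taking $\eps=1/(nW)$ asks for an exact minimum spanning forest. We consider one-pass algorithms that fail with probability at most $\delta$ on each fixed stream. Logarithms are base $2$, $\log^+z=\max\{0,\log z\}$, and $t=\log(1/\delta)$ throughout.

Minimum spanning trees were among the first applications of graph sketching \cite{AGM12}. The sketch introduced there finds a spanning forest with failure probability $\delta$ in $O(n\log(n/\delta)\log^2n)$ bits (see \cite[Appendix]{NY19} for this form of the bound). To handle weights, one keeps such a sketch for the edges of weight at most $\theta$, for each $\theta\in[W]$ or for each power $\theta$ of $1+\eps$. The resulting forests are merged greedily in order of $\theta$. With at most $\mathrm{poly}(n)$ thresholds this takes
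\begin{equation}\label{eq:agm}
O\big(\min\{W,\eps^{-1}\log 2W\}\cdot n\log(n/\delta)\log^2n\big)
\end{equation}
bits, which to our knowledge has remained the best bound. Nelson and Yu \cite{NY19} proved that \eqref{eq:agm} is tight for $W=1$. Their theorem does not say whether the cost of one threshold must be paid again for every other threshold.

\paragraph{Universal relation.} The lower bound of \cite{NY19} comes from the communication problem $\ur^\subset$. Alice has a set, Bob has a proper subset of it, and after one message from Alice he must name an element of the difference. Over a universe of size $n$ this takes $\Theta(t\log^2n)$ bits for $t\le n^{.99}$ \cite{JST11,NPW17,KNP17}. Weights let us place many such instances at each vertex, as follows.

Fix integers $1\le w_1<\cdots<w_L\le W$, and put $w_{L+1}=\infty$. Call $N=\lfloor n/2\rfloor$ of the vertices {\em rows} and one further vertex the {\em hub}. From the rest choose disjoint {\em layers} $U_1,\ldots,U_L$, each of $m=\lfloor n/(3L)\rfloor$ {\em columns}. A $0/1$ matrix $x$ describes the graph having an edge $\{j,u\}$ of weight $w_c$ whenever $u\in U_c$ and $x_{j,u}=1$. The stream begins by inserting these edges.

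A {\em query} $(c,J,(H_j)_{j\in J})$ consists of a layer $c$, a set $J$ of rows, and {\em live sets} $H_j\subseteq U_c$. It continues the stream in two steps.
\begin{enumerate}
\item For each $j\in J$, delete all edges from $j$ to $U_1\cup\cdots\cup U_{c-1}\cup(U_c\setminus H_j)$.
\item Insert an edge of weight $1$ from the hub to every other vertex outside $J$.
\end{enumerate}
An edge from $j\in J$ to $H_j$ is {\em live}. Root the algorithm's output at the hub. Row $j\in J$ is {\em hit} if it is joined to its parent by a live edge, and {\em missed} otherwise. If the output is not a tree on $[n]$, every parent is $\bot$.

\begin{claim}\label{clm:gap}
If every row of $J$ has a live edge and the output is correct, then at most $\eps(n+|J|w_c)/(w_{c+1}-w_c)$ rows are missed.
\end{claim}
\begin{proof}
The hub's edges and one live edge per row of $J$ form a spanning tree of weight $w^*=n-1-|J|+|J|w_c$. Charge each edge of the output to its endpoint farther from the hub. A hit row pays $w_c$, a missed row pays at least $w_{c+1}$, and every other non-hub vertex pays at least $1$. With $f$ missed rows we get $w^*+f(w_{c+1}-w_c)\le(1+\eps)w^*$.
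\end{proof}

\begin{claim}\label{clm:two}
Under the hypotheses of Claim~\ref{clm:gap}:
\begin{enumerate}
\item[(a)] if $J=\{j\}$, $w_c\ge n$ and $w_{c+1}\ge(1+3\eps)w_c$, then $j$ is hit;
\item[(b)] if $J=[N]$ and $4\eps w_c\le q(w_{c+1}-w_c)$, then at most $qN$ rows are missed.
\end{enumerate}
\end{claim}
\begin{proof}
In (a) the bound of Claim~\ref{clm:gap} is at most $2/3$. For (b), use $n\le3N\le3Nw_c$.
\end{proof}

An algorithm must therefore be ready for $NL$ instances of $\ur^\subset$, though it may get some of them wrong. How much does this slack save?

\paragraph{Our main contribution:} We determine the space complexity of $\msf_\eps$ up to a constant factor. Let
$$\Lambda=\begin{cases}W\log\frac2{\eps W}&\text{if }\eps W\le1,\\[2pt] \eps^{-1}\log(2\eps W)&\text{if }\eps W\ge1,\end{cases}\qquad\qquad B=\log n+\Lambda+\eps^{-1}t\log^+(W/n).$$
Fix constants $0<\gamma<1$ and $C\ge1$. Hidden constants may depend on them, and $n$ is sufficiently large.

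\begin{theorem}\label{thm:main}
Let $\frac1{nW}\le\eps\le1$, $2^{-n^{1-\gamma}}\le\delta\le\frac13$ and $B\le n^{1-\gamma}$. Every algorithm for $\msf_\eps$ with failure probability $\delta$ uses $\Omega(nB\log^2n)$ bits. If $\delta\ge n^{-C}$ or $W\ge n^{1+\gamma}$, then $O(nB\log^2n)$ bits suffice.
\end{theorem}

\begin{corollary}
The optimal space is:
\begin{enumerate}
\item[(a)] $\Theta(\eps^{-1}n\log^3n)$ for $\delta=1/3$, and $\Theta(\eps^{-1}n\log^4n)$ for $\delta=1/n$, when $n^{1+\gamma}\le W\le n^C$ and $n^{\gamma-1}\le\eps\le1$;
\item[(b)] $\Theta(n\log^3n)$ for $1/n\le\delta\le1/3$, when $\eps\le1$ is constant and $W\le n$;
\item[(c)] $\Theta(Wn\log^3n)$ for $1/n\le\delta\le1/3$, when the forest must be exactly minimum and $W\le n^{1-\gamma}$.
\end{enumerate}
\end{corollary}

For constant $\delta$, relaxing the approximation factor beyond $2$ does not help.

\begin{theorem}\label{thm:alpha}
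Let $\delta=1/3$, $2\le\alpha\le n^C$ and $\log W\le n^{1-\gamma}$. The optimal space for finding an $\alpha$-approximate minimum spanning forest is $\Theta(n\log(nW)\log^2n)$ bits.
\end{theorem}

The lower bounds hold even if the algorithm has free access to a random string and need only be correct when the final graph is connected. The upper bound is also new. It improves \eqref{eq:agm} by up to a factor $\log n$, and we give it in the appendix. We do not settle the case $B=n^{1-o(1)}$, nor the case where $\delta$ is superpolynomially small and $W\le n^{1+o(1)}$. Our lower bounds concern finding the forest, not estimating its weight.

\subsection{Related work}
Jowhari, Sa\u{g}lam and Tardos \cite{JST11} gave an $O(t\log^2n)$-bit $\ell_0$-sampler and proved it optimal for constant $\delta$. Optimality in $\delta$ was shown in \cite{NPW17}, later merged into \cite{KNP17}. The closest work to ours is that of Nelson and Yu \cite{NY19}. They place one $\ur^\subset$ instance at each row and apply a direct product argument based on \cite{BRWY13}. The term $\log n$ in our lower bound is their theorem, which we recover as the case $L=1$. Deleting the lighter layers and ignoring the heavier ones is the usual pattern of augmented indexing \cite{MNSW98}.

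Recent papers refine the spanning forest bound for other failure probabilities and for streams with limited deletions \cite{CCMW26,CHHLT26}. Yu \cite{Yu21} proved an $\Omega(\log^3n)$ bound for deciding connectivity in the distributed sketching model. For exact minimum spanning trees with large weights, a one-pass $\Omega(n^2)$ bound is folklore, and Assadi, Kol and Zhang \cite{AKZ24} determined the number of passes needed with near-linear space.

\section{Overview of techniques}\label{sec:overview}
We prove the lower bounds by encoding. Let $x$ have independent entries, each equal to $1$ with probability $p=n^{-\Theta(1)}$. The encoder writes the algorithm's memory after the edges of $x$ have been inserted. It then writes the entries of $x$, omitting those that the decoder can obtain by querying the algorithm. Each omitted entry saves $\log(1/p)=\Theta(\log n)$ bits.

One query per row and layer finds $NL$ edges and proves only $\Omega(NL\log n)$. To do better, the decoder could remove the edge it found from the live set and ask again. The new live set then depends on the algorithm's coins, so the correctness guarantee no longer applies.

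The remedy, due to \cite{NPW17}, is to discard in each round not only the column just found but also a random fraction of about $1/K$ of the live set. The found column is then hidden among those discarded by chance. The live set lasts for $\Theta(K\log n)$ rounds, and its distribution stays within a factor $2^{O(K)}$ of one that ignores the answers. We use the following version of the pointwise bound in \cite{NPW17}. Let $\sigma=2^{-1/K}$, and let $\mu_r$ be the distribution of a subset of $U$ that contains each element independently with probability $\sigma^r$.

\begin{lemma}\label{lem:noise}
Let $H_0=U$. To form $H_{r+1}$ from $H_r$, first remove at most one element, by any randomized rule depending on the history. Then keep each remaining element independently with probability $\sigma$, using fresh coins. For all $r$ and $Q\subseteq U$, we have $\Pr(H_r=Q)\le2^{4K}\mu_r(Q)$.
\end{lemma}

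With $K=\Theta(t)$, Claim~\ref{clm:two}(a) now gives $\Omega(t\log^2n)$ bits for each row and each layer of weight at least $n$. This is the last term of $B$, proved in Section~\ref{sec:small}.

The term $\Lambda$ is more delicate. Claim~\ref{clm:two}(b) says that a correct output misses only a $q$ fraction of the rows, so we would like $K=\Theta(\log(1/q))$. However, the whole output may be wrong with probability $1/3$, and we cannot afford to multiply $1/3$ by $2^{4K}$.

Our way around this is that global failure cannot be sensitive to many rows. Expose the live sets one row at a time, from last to first. The conditional probability of failure is a martingale whose squared increments have total expectation at most $1/4$. So for a typical row $j$, if failure is unlikely given the later rows, it stays unlikely for all but an $O(1/N)$ fraction of the live sets of row $j$. The decoder holds the later rows fixed and resamples the earlier ones, which it has already decoded. It then finds an edge with constant probability, except on an $O(q+1/N)$ fraction of live sets. That fraction is small enough for Lemma~\ref{lem:noise}. Section~\ref{sec:const} gives the details.

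Both arguments end with the following form of the source coding theorem.

\begin{lemma}\label{lem:code}
Let $x$ have independent Bernoulli$(p)$ entries. Suppose a decoder, sharing randomness with the encoder, always recovers $x$ from an $S$-bit string followed by a list of symbols. The list has at most $F$ flag bits, and one symbol for each entry of $x$ except for $g$ omitted entries, all equal to $1$. The decoder knows before reading a symbol whether it is a flag or an entry. Then $S+F\ge\log(1/p)\cdot\E g$.
\end{lemma}

\section{Space Lower Bound for Small Failure Probability}\label{sec:small}
Let $\cA$ be an algorithm using $S$ bits. Its random string $\omega$ supplies all of its coins, with separate portions for any coins tossed during the initial insertions and during a query. Fix an integer $K\ge1$ with $LK\le n^{1-\gamma}$, so that $m\ge Kn^\gamma/4$.

\subsection{Encoding/decoding scheme}
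The scheme calls a subroutine $\find$, which we choose differently in this section and the next. All random choices in Algorithm~\ref{alg:shared} are made independently of each other and of $x$, except that $Y_{c,j}$ is drawn given $a_{c,j}$.

\begin{algorithm}[H]
\caption{Variables shared by $\enc$ and $\dec$.}\label{alg:shared}
\begin{algorithmic}[1]
\State $p\gets n^{-\gamma/4}$, \ $\sigma\gets2^{-1/K}$, \ $R\gets\lfloor\frac\gamma4K\log n\rfloor$
\State $\omega\gets$ the random string of $\cA$
\For{each layer $c$ and row $j$}
\State draw $a_{c,j}$ uniformly from $\{0,\ldots,R-1\}$, and $Y_{c,j}\subseteq U_c$ from $\mu_{a_{c,j}}$
\For{$r=0,\ldots,R-1$}
\State put each column of $U_c$ in $D_{c,j,r}$ independently with probability $1-\sigma$ \Comment{noise}
\State draw fresh coins for one call to $\find$
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

Each $Y_{c,j}$ has distribution $\mu=\frac1R\sum_{r=0}^{R-1}\mu_r$. The random starting point will matter only in Section~\ref{sec:const}.

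\begin{algorithm}[H]
\caption{Encoder $\enc(x)$.}\label{alg:enc}
\begin{algorithmic}[1]
\State write $M$, the memory of $\cA$ after the edges of $x$ are inserted in a fixed order
\For{$c=1,\ldots,L$}
\State write $x_{j,u}$ for all rows $j$ and all $u\in U_c\setminus Y_{c,j}$
\For{$j=1,\ldots,N$}
\State $H\gets Y_{c,j}$
\For{$r=a_{c,j},\ldots,R-1$}
\State $u\gets\find(c,j,H)$
\If{$u\in H$ and $x_{j,u}=1$} write flag $1$ and set $H\gets H\setminus\{u\}$ \Comment{$x_{j,u}$ is omitted}
\Else{} write flag $0$
\EndIf
\State write $x_{j,v}$ for $v\in H\cap D_{c,j,r}$, and set $H\gets H\setminus D_{c,j,r}$
\EndFor
\State write $x_{j,v}$ for $v\in H$
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

The decoder $\dec$ runs the same loops, reading wherever $\enc$ writes. When it reads flag $1$, it sets $x_{j,u}=1$ for the column $u$ returned by $\find$ and removes $u$ from $H$.

We require that $\find(c,j,H)$ use only $M$, $\omega$, its own coins, the sets $Y_{c,i}$ for $i>j$, and these entries of $x$:
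\begin{itemize}
\item all entries in layers before $c$;
\item in layer $c$, the rows $i<j$, row $j$ outside $H$, and each row $i>j$ outside $Y_{c,i}$.
\end{itemize}
In this section, $\find(c,j,H)$ runs the query $(c,\{j\},H)$ on a copy of $M$ and returns the parent of $j$. It meets the requirement.

\subsection{Analysis}

\begin{lemma}\label{lem:correct}
$\dec(\enc(x))=x$ for every value of the shared variables.
\end{lemma}
\begin{proof}
We argue by induction over the calls to $\find$ that both parties hold the same $H$ and that $\dec$ knows every entry $\find$ may use. Earlier layers and earlier rows are completely decoded. The entries outside the sets $Y_{c,i}$ are read at the start of layer $c$. A column leaves $H$ only when its entry is read or is identified by a flag. Hence both parties get the same answer from $\find$ and update $H$ in the same way. Every entry is eventually read or identified.
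\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Fix the shared randomness, and let $P$ be the distribution of $x$. Feed the decoder a uniform $S$-bit string, a fair coin whenever it asks for a flag, and a Bernoulli$(p)$ bit whenever it asks for an entry. It reads the encoding of $x$, and so outputs $x$, with probability at least $2^{-S-F}P(x)p^{-g(x)}$. Summing over $x$ gives $\E p^{-g}\le2^{S+F}$. Apply Jensen's inequality and average over the shared randomness.
\end{proof}

\noindent\textbf{Lemma~\ref{lem:noise} (restated).} {\em If each round removes at most one element and then keeps each remaining element with probability $\sigma=2^{-1/K}$, then $\Pr(H_r=Q)\le2^{4K}\mu_r(Q)$.}
\begin{proof}
Let $\phi_s(H)$ be the probability that $s$ rounds with no removals turn $H$ into $Q$. It is $0$ unless $Q\subseteq H$, in which case
$$\phi_s(H)=\sigma^{s|Q|}(1-\sigma^s)^{|H\setminus Q|}.$$
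For $s\ge1$, removing an element of $H$ either makes $\phi_s$ zero or multiplies it by $1/(1-\sigma^s)$. If $H'$ is obtained from $H$ by the random thinning, then $\E\phi_{s-1}(H')=\phi_s(H)$. Since $\phi_0(H)$ is the indicator of $H=Q$ and $\phi_r(U)=\mu_r(Q)$,
$$\Pr(H_r=Q)\le\mu_r(Q)\prod_{s\ge1}\frac1{1-\sigma^s}.$$
The natural logarithm of the product is
$$\sum_{s\ge1}\sum_{i\ge1}\frac{\sigma^{si}}i=\sum_{i\ge1}\frac1{i(2^{i/K}-1)}\le\frac K{\ln2}\cdot\frac{\pi^2}6<4K\ln2.\qedhere$$
\end{proof}

From now on $x$ has independent Bernoulli$(p)$ entries. Let $V_{c,j}=(x,\omega,(Y_{c,i})_{i>j})$. Let $s_{c,j}(H)$ be the probability, over the coins of $\find$ alone, that $\find(c,j,H)$ returns some $u\in H$ with $x_{j,u}=1$. This is a function of $H$ and $V_{c,j}$.

\begin{lemma}\label{lem:save}
Suppose that for all $c,j$ there is an event $\cE_{c,j}$, determined by $V_{c,j}$, of probability at least $1/4$. Put $\xi_{c,j}=\Pr(\cE_{c,j}\text{ and }s_{c,j}(H)<1/4)$, where $H\sim\mu$ is independent of $V_{c,j}$. If $\frac1N\sum_j\xi_{c,j}\le2^{-4K-4}$ for every $c$, then $S=\Omega(LK\cdot n\log^2n)$.
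\end{lemma}
\begin{proof}
Fix $c,j$. The number of rounds, $R-a_{c,j}$, is independent of $V_{c,j}$ and has mean at least $R/2$. Call a round {\em poor} if it starts with $s_{c,j}(H)<1/4$.

Condition on $V_{c,j}$ and $a_{c,j}$. The live set then evolves as in Lemma~\ref{lem:noise}, with no removals before round $a_{c,j}$. Its distribution at the start of round $r$ is therefore at most $2^{4K}\mu_r$ pointwise. Summing over $r$, the expected number of poor rounds, counted only when $\cE_{c,j}$ holds, is at most $2^{4K}R\,\xi_{c,j}$.

Given the past, a round that is not poor omits an entry with probability at least $1/4$. So the expected number of entries omitted for $(c,j)$ is at least $\frac14(R/8-2^{4K}R\,\xi_{c,j})$. In total $\E g\ge NLR/64$, and there are at most $NLR$ flags. Lemmas~\ref{lem:code} and \ref{lem:correct} give
$$S\ge NLR\Big(\frac{\log(1/p)}{64}-1\Big)=\Omega(LK\cdot n\log^2n).\qedhere$$
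\end{proof}

In a query whose live sets are drawn from $\mu$ independently of $x$, a given row has no live edge with probability at most
\begin{equation}\label{eq:empty}
\zeta:=\exp(-Kn^{\gamma/2}/4),
\end{equation}
because $(1-p\sigma^R)^m\le\exp(-pm\sigma^R)$ and $\sigma^R\ge n^{-\gamma/4}$.

\begin{theorem}\label{thm:small}
Let $W\ge n$, $1/n\le\eps\le1$, $t\ge9$, and $t(1+\eps^{-1}\log(W/n))\le n^{1-\gamma}$. Then $S=\Omega(\eps^{-1}t\log(W/n)\cdot n\log^2n)$.
\end{theorem}
\begin{proof}
Let $w_1=n$ and $w_{c+1}=\lceil(1+3\eps)w_c\rceil\le(1+4\eps)w_c$. Take
$$L=1+\Big\lfloor\frac{\log(W/n)}{\log(1+4\eps)}\Big\rfloor,\qquad K=\Big\lfloor\frac{t-5}4\Big\rfloor.$$
Then $w_L\le W$. Since $2\eps\le\log(1+4\eps)\le6\eps$, we have $LK\le n^{1-\gamma}$ and $LK=\Omega(\eps^{-1}t\log(W/n))$.

Let $\cE_{c,j}$ be the sure event. When $H$ is independent of $(x,\omega)$, the stream is independent of $\omega$, so $\cA$ errs with probability at most $\delta$. Claim~\ref{clm:two}(a) gives $\xi_{c,j}\le\delta+\zeta\le2^{-4K-4}$. Apply Lemma~\ref{lem:save}.
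\end{proof}

\section{Space Lower Bound for Constant Failure Probability}\label{sec:const}
We now assume only $\delta\le1/3$, and we allow any $\eps>0$. Queries in this section involve all the rows.

\subsection{Encoding/decoding scheme}
The shared variables, encoder and decoder are those of Section~\ref{sec:small}. Only $\find$ changes.

\begin{algorithm}[H]
\caption{$\find(c,j,H)$ for constant failure probability.}
\begin{algorithmic}[1]
\State draw $H_1,\ldots,H_{j-1}$ independently from $\mu$ \Comment{fresh in every call}
\State $H_j\gets H$
\State $H_i\gets Y_{c,i}$ for $i>j$ \Comment{the same in every call}
\State run the query $(c,[N],(H_i)_{i\in[N]})$ on a copy of $M$
\State \Return the parent of $j$
\end{algorithmic}
\end{algorithm}

The edges deleted by this query are all among the entries that $\find$ may use, so Lemmas~\ref{lem:correct} and \ref{lem:save} still apply.

\subsection{Analysis}

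\begin{theorem}\label{thm:const}
Let $1/n\le q\le2^{-14}$. Suppose $w_1<\cdots<w_L\le W$ satisfy $4\eps w_c\le q(w_{c+1}-w_c)$ for $c<L$, and that $L\log(1/q)\le n^{1-\gamma}$. Then $S=\Omega(L\log(1/q)\cdot n\log^2n)$.
\end{theorem}
\begin{proof}
Take $K=\lfloor(\log(1/q)-10)/4\rfloor\ge1$, and fix $c$. Draw $H_1,\ldots,H_N$ independently from $\mu$, and consider the query $(c,[N],(H_i)_i)$. Let $\cF$ be the event that $\cA$ errs or some row has no live edge. By \eqref{eq:empty}, $\Pr(\cF)\le1/3+N\zeta\le3/8$. For $1\le j\le N+1$ define
$$Z_j=\Pr(\cF\mid x,\omega,H_j,\ldots,H_N).$$
The sequence $Z_{N+1},\ldots,Z_1$ is a martingale ending at the indicator of $\cF$. Its increments are orthogonal, so
\begin{equation}\label{eq:mart}
\sum_{j=1}^N\E(Z_j-Z_{j+1})^2\le\frac14.
\end{equation}

The sets $(H_i)_{i>j}$ have the same distribution as $(Y_{c,i})_{i>j}$, and we identify the two. Then $Z_{j+1}$ is determined by $V_{c,j}$. Let $\cE_{c,j}$ be the event $Z_{j+1}\le1/2$. By Markov's inequality it has probability at least $1/4$.

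Let $e_j$ be the probability, given $x,\omega,H_j,\ldots,H_N$, that $\cF$ does not occur and row $j$ is missed. Claim~\ref{clm:two}(b) gives $\sum_j\E e_j\le qN$. Under the same conditioning, row $j$ is hit with probability exactly $s_{c,j}(H_j)$. Hence
$$s_{c,j}(H_j)\ge1-Z_j-e_j.$$
If $\cE_{c,j}$ holds and $s_{c,j}(H_j)<1/4$, then $Z_j-Z_{j+1}>1/8$ or $e_j>1/8$. Markov's inequality and \eqref{eq:mart} now give
$$\frac1N\sum_j\xi_{c,j}\le\frac1N\sum_j\Big(64\,\E(Z_j-Z_{j+1})^2+8\,\E e_j\Big)\le\frac{16}N+8q\le56q\le2^{-4K-4}.$$
Apply Lemma~\ref{lem:save}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
It suffices to treat each term of $B$ separately. We use Theorems~\ref{thm:small} and \ref{thm:const} with $\gamma/2$ in place of $\gamma$, which absorbs constant factors in their hypotheses.

For $\log n$, take $L=1$, $w_1=1$ and $q=1/n$ in Theorem~\ref{thm:const}.

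For $\Lambda$ when $\eps W\ge4$, take $q=2^{-14}$, $w_1=\lceil1/\eps\rceil\le2/\eps$ and $w_{c+1}=\lceil(1+2^{16}\eps)w_c\rceil\le(1+2^{17}\eps)w_c$. We may use $L=1+\lfloor\log(\eps W/2)/\log(1+2^{17}\eps)\rfloor=\Theta(\Lambda)$ layers.

For $\Lambda$ when $\eps W<4$, take $w_c=1+2^{18}(c-1)$, $L=\lceil W/2^{18}\rceil$ and $q=\max\{1/n,\eps W/2^{16}\}$. Since $\eps W\ge1/n$, we have $L\log(1/q)=\Theta(W\log\frac8{\eps W})=\Theta(\Lambda)$.

The last term vanishes unless $W>n$. In that case $\min\{W,1/\eps\}\le\Lambda\le n^{1-\gamma}$ forces $\eps\ge1/n$. If $t\ge9$, apply Theorem~\ref{thm:small}. If $t<9$, the term is $O(\Lambda)$, because $W/n\le\eps W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
Put $\eps=\alpha-1$ and $\rho=\lceil2^{17}\alpha^2\rceil$. Apply Theorem~\ref{thm:const}, again with $\gamma/2$, to $w_c=\rho^{c-1}$, $L=1+\lfloor\log W/\log\rho\rfloor$ and $q=\max\{1/n,2^{-14}/\alpha\}$. Since $\alpha\le n^C$, we have $\log(1/q)=\Theta(\log\rho)$, so $S=\Omega(\log W\cdot n\log^2n)$. The case $L=1$, $q=1/n$ gives $S=\Omega(n\log^3n)$ as before. The upper bound is Theorem~\ref{thm:main} with $\eps=1$.
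\end{proof}

\begin{thebibliography}{CHHLT26}
\bibitem[AGM12]{AGM12} K.~J. Ahn, S.~Guha, A.~McGregor. Analyzing graph structure via linear measurements. {\em SODA}, 2012.
\bibitem[AKZ24]{AKZ24} S.~Assadi, G.~Kol, Z.~Zhang. Optimal multi-pass lower bounds for MST in dynamic streams. {\em CCC}, 2024.
\bibitem[BRWY13]{BRWY13} M.~Braverman, A.~Rao, O.~Weinstein, A.~Yehudayoff. Direct products in communication complexity. {\em FOCS}, 2013.
\bibitem[CCMW26]{CCMW26} Z.~Chao, J.~Cen, H.~Ma, H.~Wang. Space-optimal algorithms for spanning forests in dynamic streams at every confidence level: with and without deletion constraints. arXiv:2611.04365, 2026.
\bibitem[CHHLT26]{CHHLT26} T.-M. Cheung, Y.~Hsiang, S.-E. Huang, P.-T. Lin, M.-T. Tsai. Space-optimal spanning tree algorithms in bounded-deletion streams. arXiv:2611.41602, 2026.
\bibitem[CRT05]{CRT05} B.~Chazelle, R.~Rubinfeld, L.~Trevisan. Approximating the minimum spanning tree weight in sublinear time. {\em SIAM J. Comput.}, 34(6), 2005.
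\bibitem[Fin92]{Fin92} H.~Finner. A generalization of H\"older's inequality and some probability inequalities. {\em Ann. Probab.}, 20(4), 1992.
\bibitem[GKKT15]{GKKT15} D.~Gibb, B.~Kapron, V.~King, N.~Thorn. Dynamic graph connectivity with improved worst case update time and sublinear space. arXiv:1509.06464, 2015.
\bibitem[JST11]{JST11} H.~Jowhari, M.~Sa\u{g}lam, G.~Tardos. Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems. {\em PODS}, 2011.
\bibitem[KNP+17]{KNP17} M.~Kapralov, J.~Nelson, J.~Pachocki, Z.~Wang, D.~P. Woodruff, M.~Yahyazadeh. Optimal lower bounds for universal relation, and for samplers and finding duplicates in streams. {\em FOCS}, 2017.
\bibitem[MNSW98]{MNSW98} P.~B. Miltersen, N.~Nisan, S.~Safra, A.~Wigderson. On data structures and asymmetric communication complexity. {\em J. Comput. Syst. Sci.}, 57(1), 1998.
\bibitem[NPW17]{NPW17} J.~Nelson, J.~Pachocki, Z.~Wang. Optimal lower bounds for universal relation, samplers, and finding duplicates. arXiv:1703.08139, 2017.
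\bibitem[NY19]{NY19} J.~Nelson, H.~Yu. Optimal lower bounds for distributed and streaming spanning forest computation. {\em SODA}, 2019.
\bibitem[Yu21]{Yu21} H.~Yu. Tight distributed sketching lower bound for connectivity. {\em SODA}, 2021.
\end{thebibliography}

\appendix
\section{Appendix}
\subsection{A tight upper bound for $\msf_\eps$}
Two cases of Theorem~\ref{thm:main} already follow from \eqref{eq:agm}. The first is $\delta<n^{-C}$ with $W\ge n^{1+\gamma}$, where $B=\Omega(\eps^{-1}t\log W)$ and $\log(n/\delta)=O(t)$. The second is $\delta\ge n^{-C}$ with $1/\eps>n^{1-\gamma/2}$. There $\Lambda\le n^{1-\gamma}$ forces $W\le n^{1-\gamma}$, and so $\Lambda=\Omega(W\log n)$. We may therefore assume $t=O(\log n)$ and $1/\eps\le n^{1-\gamma/2}$.

The algorithm runs one round of Bor\r{u}vka's algorithm per threshold, instead of $\log n$ rounds. We first need a sketch for a single round. Let $\mathcal{P}$ be a partition of $[n]$ refining the components of a graph $G$. Its {\em excess} is its number of parts minus the number of components of $G$. A part is {\em active} if some edge of $G$ leaves it. Let $s=\lceil t\rceil$.

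\begin{lemma}\label{lem:round}
For each integer $1\le r\le\mathrm{poly}(n)$ there is an $\mathbb{F}_2$-linear sketch of each vertex's incident edges, taking $O(r\log^2n)$ bits per vertex and $O(r\log^2n)$ shared random bits, with the following property. Fix $G$ and a partition of excess $y$, and assume that none of polynomially many fingerprint tests errs. Then the sketches yield an outgoing edge for all but at most $y/8$ active parts, except with probability $2^{-r\min\{\lfloor y/8\rfloor+1,\,s\}}$. The fingerprint tests use their own randomness, and each errs with probability at most $n^{-C'}$, for any desired constant $C'$.
\end{lemma}
\begin{proof}
Label the vertex pairs by distinct integers in $[n^2]$, and let $\ell=\lceil\log8n^2\rceil$. A {\em basic sampler} uses a $2s$-wise independent uniform hash $h$ from labels to $\{0,\ldots,2^\ell-1\}$. For $0\le i\le\ell$, level $i$ consists of the edges $e$ with $h(e)<2^{\ell-i}$. For each level, each vertex stores the XOR of the labels of its edges in that level. It also stores the sum of $\tau^e$ over these edges, where $\tau$ is random in a field of characteristic $2$ and size $\mathrm{poly}(n)$.

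Summing over a part gives the same two quantities for the edges leaving it. If the first is a label $e$ and the second equals $\tau^e$, we report $e$. A level with exactly one outgoing edge always passes this test. Any other level passes only if $\tau$ is a root of a nonzero polynomial of degree at most $n^2$. The rest of the analysis concerns the idealized decoder whose tests never err.

For an active part $X$, choose the level in which the number $Z_X$ of outgoing edges has mean $\lambda\in(1/8,1/4]$. If the sampler fails for $X$, then $(Z_X-1)^2\ge1$. For $j\le s$ active parts, $\prod_X(Z_X-1)^2$ is a sum of terms that each depend on at most $2s$ hash values. Its expectation is thus the same as for a fully random $h$.

Finner's inequality \cite{Fin92} states that $\E\prod_if_i\le\prod_i(\E f_i^2)^{1/2}$ for nonnegative functions $f_i$ of independent variables, if each variable affects at most two of the functions. It applies because an edge leaves at most two parts. In falling factorials,
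$$(Z-1)^4=Z^{\underline4}+2Z^{\underline3}+Z^{\underline2}-Z+1,$$
so $\E(Z_X-1)^4\le\lambda^4+2\lambda^3+\lambda^2-\lambda+1\le0.9$. Hence one sampler fails for all $j$ parts with probability at most $0.9^{j/2}$. We keep $14(r+6)$ independent samplers, which lowers this to $2^{-(r+6)j}$.

There are at most $2y$ active parts. Put $a=\lfloor y/8\rfloor+1$ and $j=\min\{a,s\}$. By counting $j$-sets of failed parts, the probability that at least $a$ parts fail is at most
$$\frac{\binom{2y}j}{\binom aj}2^{-(r+6)j}\le\Big(\frac{2ey}a\Big)^j2^{-(r+6)j}\le2^{-rj}.\qedhere$$
\end{proof}

\paragraph{The schedule.} Let $\eta=\eps/8$ and $b=\lceil1/\eta\rceil$. Round $i=1,\ldots,T$ has a threshold $\theta_i$ and a price $\psi_i$. For each $w=1,\ldots,\min\{W,b\}$ there are rounds with threshold $w$ and prices $w,\frac65w,(\frac65)^2w,\ldots$, ending with the first price that is at least $b$. If $W>b$, we continue with $\theta=\psi=b(1+\eta),b(1+\eta)^2,\ldots$, ending with the first value that is at least $W$. With $\theta_0=0$,
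\begin{equation}\label{eq:sched}
\psi_{i+1}\le\tfrac65\psi_i,\qquad\theta_{i+1}-\theta_i\le\eta\psi_i\qquad(1\le i<T),\qquad\text{and }\psi_i=\theta_i\text{ whenever }\theta_i>\theta_{i-1}.
\end{equation}
The number of rounds is $T=O\big(\sum_{w\le\min\{W,b\}}\log(2b/w)+b\log^+(W/b)\big)=O(\Lambda)$.

Let $G_i$ consist of the edges of weight at most $\theta_i$. Suppose for now that we know a number $\nu$ with $1\le\nu\le\opt$. For each $i$ we keep an independent sketch of $G_i$ from Lemma~\ref{lem:round}, with
$$r_i=14+\lceil32t\min\{1,\psi_i/\nu\}\rceil.$$
We also keep one spanning forest sketch of the whole graph, with failure probability $\delta/3$.

\begin{algorithm}[H]
\caption{Recovering the forest.}
\begin{algorithmic}[1]
\State $F\gets\emptyset$
\For{$i=1,\ldots,T$}
\State use the sketch of $G_i$ to seek an edge leaving each component of $F$
\State add the edges found to $F$, skipping any that would close a cycle
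\EndFor
\State recover a spanning forest of the whole graph and use its edges to complete $F$
\State \Return $F$
\end{algorithmic}
\end{algorithm}

\paragraph{Correctness.} We analyze the idealized run. The real run agrees with it except with probability $\delta/3$, by a union bound over its fingerprint tests.

Let $\Delta_i$ be the number of components of $G_{i-1}$ minus that of $G_i$. A minimum spanning forest has exactly $\Delta_i$ edges of weight in $(\theta_{i-1},\theta_i]$, as in \cite{CRT05,AGM12}. Thus $A=\sum_i\theta_i\Delta_i=\sum_i\psi_i\Delta_i$ satisfies $\opt\le A\le(1+\eta)\opt$.

Let $y_i$ and $y'_i$ be the excess in $G_i$ of the components of $F$, before and after round $i$. Then $y_i=y'_{i-1}+\Delta_i$, with $y'_0=0$, and $y'_i\le y_i$. Call round $i$ {\em bad} if more than $y_i/8$ active parts get no edge. Every part that gets an edge merges with another, so $y'_i\le\frac58y_i$ in a round that is not bad. Put
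$$\Upsilon_k=\sum_{i\le k}\psi_iy_i,\qquad\Phi_k=\sum_{i\le k,\ i\text{ bad}}\psi_iy_i.$$
By \eqref{eq:sched}, $\Upsilon_k\le A+\frac65\big(\frac58\Upsilon_k+\frac38\Phi_{k-1}\big)$. Therefore
\begin{equation}\label{eq:boot}
\Phi_{k-1}\le A\quad\Longrightarrow\quad\Upsilon_k\le6A.
\end{equation}

Let $z_i=\min\{1,\psi_iy_i/A\}$, which is determined before round $i$. We have $r_i\min\{\lfloor y_i/8\rfloor+1,s\}\ge10+4tz_i$. If the minimum is $s$, this follows from $r_i\ge14$. Otherwise the minimum is at least $\max\{1,y_i/8\}$, and it follows from $\nu\le A$. So, given the past, round $i$ is bad with probability at most $2^{-10-4tz_i}$. Using $2^u-1\le u2^u\ln2$,
$$\E\big[2^{4tz_i\mathbf{1}[i\text{ bad}]}\bigm|\text{past}\big]\le1+2^{-10}\cdot4tz_i\ln2\le2^{4tz_i/1024}.$$
Hence the products $\prod_{i\le k}2^{4tz_i(\mathbf{1}[i\text{ bad}]-1/1024)}$ form a nonnegative supermartingale starting at $1$. By the maximal inequality, except with probability $2^{-2t}\le\delta/3$,
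\begin{equation}\label{eq:ville}
\sum_{i\le k,\ i\text{ bad}}z_i<\frac12+\frac1{1024}\sum_{i\le k}z_i\qquad\text{for all }k.
\end{equation}
Assume \eqref{eq:ville}, and suppose its left side first reaches $1$ at $k$. Then $\Phi_{k-1}<A$, so \eqref{eq:boot} bounds its right side by $\frac12+\frac6{1024}<1$, a contradiction. Thus $\Phi_T<A$ and $\Upsilon_T\le6A$.

Round $i$ adds $y_i-y'_i$ edges of weight at most $\theta_i$. The final step adds $y'_T$ edges of weight at most $\theta_T$. The weight of $F$ is therefore at most
$$\sum_i\theta_i(y_i-y'_i)+\theta_Ty'_T=A+\sum_{i<T}(\theta_{i+1}-\theta_i)y'_i\le A+\eta\Upsilon_T\le(1+6\eta)(1+\eta)\opt\le(1+\eps)\opt.$$
The total failure probability is at most $\delta$.

\paragraph{Space.} To remove the assumption on $\nu$, keep a copy of the round sketches for every power of two $\nu\le n$, together with all vertex degrees. If the final graph has no edges, output the empty forest. Otherwise it has $n'\ge2$ non-isolated vertices, and we use the copy with $n'/4<\nu\le n'/2\le\opt$.

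That copy has fewer than $4\nu$ nonzero vertex sketches, so it can be stored in compressed form. View the sketch $d_v$ of vertex $v$ as a vector over $\mathbb{F}_{2^\ell}$, fix distinct field elements $\beta_v$, and maintain only $\sum_v\beta_v^kd_v$ for $0\le k<8\nu$. These sums are linear in the edges. They determine all the $d_v$, because Vandermonde matrices are invertible.

Copy $\nu$ thus takes $O(\nu\sum_ir_i\log^2n)$ bits. Since $\sum_\nu\min\{\nu,\psi\}=O(\min\{n,\sqrt{n\psi}\})$, all the copies together take
$$O\Big(n\log^2n\cdot\Big(T+t\sum_i\min\big\{1,\sqrt{\psi_i/n}\big\}\Big)\Big)$$
bits. Rounds with $\psi_i\le n/t^2$ contribute $O(T)$ to the inner expression. Since $\frac65b\le n/t^2$, any other round lies in the geometric part of the schedule, and such rounds contribute $O(t\eps^{-1}(1+\log^+(W/n)))$ in total. If there are any, then $\eps W\ge n^{\gamma/3}$, and so $t/\eps=O(\Lambda)$. Adding $O(n\log^3n)$ bits for the spanning forest sketch gives $O(nB\log^2n)$. This completes the proof of Theorem~\ref{thm:main}.

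\begin{remark}
\textup{The vertex sketches are those of \cite{AGM12}, and samplers that fail with constant probability were used for Bor\r{u}vka rounds in \cite{GKKT15,NY19}. Two changes give the improvement over \eqref{eq:agm}. First, merges left unfinished at one threshold are carried to the next. They decay geometrically while the weights grow only by a factor $1+\eta$. Second, the repetitions needed for high probability are spent only on thresholds at which a few edges could account for much of $\opt$.}
\end{remark}

\end{document}
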